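\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\newcommand{\bfnull}{{\mathbf{0}}}
\newcommand{\bfone}{{\mathbf{1}}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Mean}{{\mathbb{E}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\llb}{{\llbracket}}
\newcommand{\rrb}{{\rrbracket}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cI}{{\mathcal{I}}}
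\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\om}{{\omega}}
\newcommand{\tiom}{{\tilde{\omega}}}
\newcommand{\timu}{{\tilde{\mu}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\dist}{{\mathbf{d}}}
\newcommand{\ch}{{\textup{\textsc{h}}}}

\begin{document}
\title[A short proof of well-posedness for PPIDEs]{Viscosity Solutions of
Path-dependent Integro-Differential Equations:\\
A Short Proof of Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the comparison and well-posedness theorems of
Keller [\textit{Stochastic Process.~Appl.}~\textbf{126} (2016)] for
semilinear path-dependent integro-differential equations, with the same
notion of viscosity solution. There are two ingredients: the terminal
values of classical solutions are dense in $L^2$, and partial comparison
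holds in mean square. The second needs optimal stopping only under a
single probability measure. Reflected backward SDEs, path-frozen
equations, and Skorohod's topologies are not used. As a by-product,
$M_1$-continuity of the terminal condition, ellipticity, smoothness of
the nonlinearity, and the lower bound on the jump sizes are no longer
required.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to simplify the proof of well-posedness, in the
viscosity sense of Keller \cite{Keller}, for the equation
\begin{equation}\label{E:PPIDE}
\begin{split}
\cL u(t,\om)-f_t(\om,u(t,\om),\partial_\om u(t,\om),\cI u(t,\om))=0,\\
(t,\om)\in[0,T)\times\mathbb{D}([0,T],\R^d).
\end{split}
\end{equation}
Here $\mathbb{D}([0,T],\R^d)$ is the set of c\`adl\`ag paths and, with
$\nabla_z u(t,\om):=u(t,\om+z\bfone_{[t,T]})-u(t,\om)$,
\begin{align*}
\cL u&=-\partial_t u-b\cdot\partial_\om u
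-\frac12\operatorname{tr}(c\,\partial^2_{\om\om}u)
-\int_{\R^d}[\nabla_z u-z\cdot\partial_\om u]\,K(dz),\\
\cI u&=\int_{\R^d}\nabla_z u\;\eta_t(z)\,K(dz).
\end{align*}

For continuous paths, the notion of solution and the first comparison
principle are due to Ekren, Keller, Touzi, and Zhang \cite{EKTZ}. They
compare viscosity subsolutions with piecewise smooth supersolutions by
optimal stopping under a nonlinear expectation, and they construct enough
such supersolutions from a backward stochastic differential equation
(BSDE) and an approximation theorem of Bank and Baum. Ekren, Touzi, and
Zhang \cite{ETZ} replaced the second step by a construction from
path-frozen PDEs. Ren, Touzi, and Zhang \cite{RTZ} gave another proof,
which combines nonlinear optimal stopping with punctual differentiability
of semimartingales. If the nonlinearity does not involve the gradient,
then tangency can be defined through one measure and ordinary optimal
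stopping is enough; see the survey \cite{RTZsurvey} and the work of
Cosso, Federico, Gozzi, Rosestolato, and Touzi \cite{CFGRT}.

Jumps were included by Keller \cite{Keller}, who followed the route of
\cite{ETZ}. His proof uses reflected BSDEs with jumps and an infinite
family of nonlocal boundary value problems, whose solutions are pasted
together along hitting times. Continuity of the boundary data is obtained
through Skorohod's $M_1$-topology. We know of no other proof of his
comparison principle. Later work on nonlocal path-dependent equations
concerns a different notion of solution (Barrasso and Russo \cite{BR}) or
first-order equations (Bandini and Keller \cite{BK}).

Most of the effort in \cite{Keller} goes into producing piecewise smooth
sub- and supersolutions whose terminal values lie \emph{almost surely}
below and above the terminal condition. We show that closeness
\emph{in mean square} suffices: if $u$ is a viscosity subsolution and
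$\varphi$ is a classical solution, then
\begin{equation}\label{E:Intro}
(u-\varphi)(s,\om)\le C\,\norm{(u_T-\varphi_T)^+}_{L^2(\Prob_{s,\om})},
\end{equation}
where $\Prob_{s,\om}$ is the law of the underlying jump diffusion and $C$
does not depend on $\varphi$. To prove this, we stop
$e^{\lambda t}((u_t-\varphi_t)^+)^2$ optimally under $\Prob_{s,\om}$
alone. Because of the square, two applications of $2xy\le x^2+y^2$ turn
tangency under this measure into tangency under all the measures in the
definition of viscosity solutions. It remains to approximate a given
terminal value in $L^2$ by terminal values of classical solutions. These
can be written down from trigonometric martingales and a scalar ODE.

Several ideas are borrowed. The division into partial comparison and
smooth approximation, the use of an optimal stopping time to find a point
of tangency, and the device of solving the BSDE forward with a simplified
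martingale part come from \cite{EKTZ}. Density of exponential martingales
is familiar from the proof of the martingale representation theorem
\cite[\S V.3]{RY}, and the weighted square is the usual one in BSDE
estimates. Solutions of path-dependent equations are viewed as limits of
smooth functionals in \cite{PengSong} and \cite{CossoRusso}. Steps~1
and~3 of our existence proof are the standard arguments, as in
\cite{EKTZ} and \cite{Keller}. What we add is the derivation of
\eqref{E:Intro} from linear optimal stopping and its combination with
$L^2$-density. No result of the papers discussed above is used. Besides
basic stochastic calculus, we rely on three classical facts, which are
stated in Appendix~\ref{S:Appendix}.

The plan is as follows. Section~2 fixes the setting. Section~3 recalls
the definition of viscosity solutions and states the results. In
Section~4, we construct classical solutions and prove existence.
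Section~5 establishes \eqref{E:Intro}, and Section~6 deduces the
comparison principle.

\section{Setup}
\subsection{Notation and preliminaries}
Fix $T>0$ and an integer $d\ge1$. On $\Omega:=\mathbb{D}([0,T],\R^d)$, we
have the canonical process $X$ and its raw filtration
$\F^0=\{\cF^0_t\}_{t\in[0,T]}$. Put $\Lambda^s:=[s,T)\times\Omega$ and
$\bar\Lambda^s:=[s,T]\times\Omega$; the superscript is dropped if $s=0$.
Continuity of functionals always refers to
\[
\dist_\infty((t,\om),(t',\om')):=\abs{t-t'}
+\norm{\om_{\cdot\wedge t}-\om'_{\cdot\wedge t'}}_\infty.
\]
A functional $u$ is identified with the process $u_t=u(t,X)$, and it is
\emph{non-anticipating} if $u(t,\om)=u(t,\om_{\cdot\wedge t})$ for all
$(t,\om)$. Continuous functionals are non-anticipating and have
c\`adl\`ag trajectories. We write $\abs{\cdot}_p$ for the $\ell^p$-norm
and $\abs{\cdot}$ for the Euclidean norm on $\R^d$.

\subsection{Standing assumptions}
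The following conditions hold throughout. The filtration
$\F=\{\cF_t\}_{t\in[0,T]}$ is defined in the next subsection.

\begin{assumption}\label{A:char}
The coefficients $b\in\R^d$ and $c=\sigma\sigma^\top$, where
$\sigma\in\R^{d\times d}$, are constant, and $K$ is a finite measure on
$\R^d\setminus\{\bfnull\}$ with bounded support.
\end{assumption}

\begin{assumption}\label{A:data}
There are constants $C_0$, $L_0>0$ and a bounded nondecreasing modulus of
continuity $\rho_0$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The function $\eta:[0,T]\times\R^d\to[0,C_0]$ is Borel and
continuous in $t$.
\item The terminal condition $\xi$ is $\cF_T$-measurable,
$\abs{\xi}\le C_0$, and $\xi$ has modulus $\rho_0$ under
$\norm{\cdot}_\infty$.
\item For each $(y,z,p)\in\R\times\R^d\times\R$, the functional
$(t,\om)\mapsto f_t(\om,y,z,p)$ is $\F$-adapted and has modulus $\rho_0$
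under $\dist_\infty$. Moreover, $\abs{f}\le C_0$ and
\begin{equation}\label{E:Lip}
\begin{split}
&\abs{f_t(\om,y,z,p)-f_t(\om,y',z',p')}\\
&\qquad\le L_0\left[\abs{y-y'}+\abs{\sigma^\top(z-z')}_1
+\abs{p-p'}\right].
\end{split}
\end{equation}
\item The function $f$ is nondecreasing in $p$.
\end{enumerate}
\end{assumption}

\subsection{Canonical setup}
For $(s,\om)\in\bar\Lambda$, let $\Prob_{s,\om}$ be the law under which
$X=\om$ on $[0,s]$ and $(X_t-X_s)_{t\ge s}$ is a L\'evy process with
$\Mean_{s,\om}[e^{i\theta\cdot(X_t-X_s)}]=e^{(t-s)\Psi(\theta)}$, where
\[
\Psi(\theta):=i\theta\cdot b-\frac12\theta^\top c\,\theta
+\int_{\R^d}\left[e^{i\theta\cdot z}-1-i\theta\cdot z\right]K(dz).
\]
This is the solution of the martingale problem for $(b,c,K)$ started at
$(s,\om)$. It is also the law of
$\om\otimes_sX:=\om_{\cdot\wedge s}+X_{\cdot\vee s}-X_s$ under
$\Prob_{0,\bfnull}$. The norm of $L^2(\Prob_{s,\om})$ is denoted by
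$\norm{\cdot}_{s,\om}$. On $[s,T]$,
\begin{equation}\label{E:X}
dX_t=b\,dt+dX^c_t+\int_{\R^d}z\,\timu(dt,dz),
\end{equation}
where $X^c$ is a Brownian motion with covariance $c$ and $\timu$ is the
jump measure of $X$ minus its compensator $K(dz)\,dt$.

Let $\cF^{s,\om}_t$ be generated by $\cF^0_{t+}$ and the
$\Prob_{s,\om}$-negligible sets, and let
$\cF_t:=\bigcap_{(s,\om)\in\bar\Lambda}\cF_t^{s,\om}$. These
$\sigma$-fields form the filtrations $\F^{s,\om}$ and $\F$. The set of
$[s,T]$-valued $\F$-stopping times is $\cT_s$. Its subset $\cH_{s,\om}$
consists of the times that are $\Prob_{s,\om}$-a.s.\ equal to
$\inf\{t\ge s:V_t\in E\}\wedge T$, for a closed subset $E$ of a Euclidean
space and a right-continuous, non-anticipating, $\F$-adapted process $V$.
In particular, $T\in\cH_{s,\om}$.

A process $u$ is \emph{$\Prob_{s,\om}$-quasi-left-continuous} if
$u_{\tau_n}\to u_\tau$, $\Prob_{s,\om}$-a.s., whenever $[s,T]$-valued
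$\F^{s,\om}$-stopping times $\tau_n$ increase to $\tau$. The L\'evy
process $X$ has this property, so that
$\dist_\infty((\tau_n,X),(\tau,X))\to0$ a.s. Hence every continuous
adapted functional has it as well.

\subsection{Path-dependent stochastic analysis}
As in \cite{Keller}, derivatives are defined through It\^o's formula.

\begin{definition}
(i) The space $C^0_b(\bar\Lambda^s)$ consists of the bounded continuous
functionals $\varphi$ on $\bar\Lambda^s$ such that $\nabla_z\varphi$ is
continuous for each $z\in\R^d$.

(ii) Let $(s,\om)\in\Lambda$ and $\ch\in\cH_{s,\om}$ with $\ch>s$,
$\Prob_{s,\om}$-a.s. A functional $\varphi\in C^0_b(\bar\Lambda^s)$ is of
class $C^{1,2}_b(\llb s,\ch\rrb)$ if there are bounded, right-continuous,
non-anticipating, $\F^{s,\om}$-adapted functionals $\partial_t\varphi$,
$\partial_\om\varphi$, $\partial^2_{\om\om}\varphi$ (scalar, vector, and
symmetric matrix valued), continuous on
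$\{(t,\tiom):s\le t<\ch(\tiom)\}$, such that, $\Prob_{s,\om}$-a.s.\ on
$[s,\ch]$,
\begin{equation}\label{E:Ito}
d\varphi_t=-\cL\varphi_t\,dt+\partial_\om\varphi_{t-}\cdot dX^c_t
+\int_{\R^d}\nabla_z\varphi_{t-}\,\timu(dt,dz).
\end{equation}
\end{definition}

\begin{remark}\label{R:Ito}
Formula \eqref{E:Ito} is the one in \cite[Definition~2.12]{Keller} after
inserting \eqref{E:X} and compensating the jumps. By dominated
convergence, $\cL\varphi$ and $\cI\varphi$ are bounded and
right-continuous. The derivatives need not be unique. However,
\eqref{E:Ito} determines $\cL\varphi$ and
$\sigma^\top\partial_\om\varphi$ almost everywhere before $\ch$, and thus
at $(s,\om)$ by right-continuity. So the left-hand side of
\eqref{E:PPIDE}, evaluated for $\varphi$ at $(s,\om)$, is well defined.
\end{remark}

\section{Viscosity solutions and main results}

\begin{definition}
An $\F$-adapted functional $\varphi\in C^0_b(\bar\Lambda^s)$ is a
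\emph{classical solution on $\bar\Lambda^s$} if it has bounded,
continuous, $\F$-adapted derivatives such that, for every
$(t,\om)\in\Lambda^s$, formula \eqref{E:Ito} holds on $[t,T]$ under
$\Prob_{t,\om}$ and equation \eqref{E:PPIDE} holds at $(t,\om)$.
\end{definition}

Let $L\ge0$ and $(s,\om)\in\Lambda$. Consider a predictable process $H$
and a predictable random field $W$ with
$\abs{\sigma^\top H}_\infty\le L$ and $0\le W\le L\eta$. Under
$\Prob_{s,\om}$, let $\Gamma=\Gamma^{H,W}>0$ be the stochastic
exponential given by
\[
d\Gamma_t=\Gamma_{t-}\Bigl[H_t\cdot dX^c_t
+\int_{\R^d}W_t(z)\,\timu(dt,dz)\Bigr],\qquad\Gamma_s=1.
\]
The measures $d\Prob=\Gamma^{H,W}_T\,d\Prob_{s,\om}$ form the set
$\cP^L(s,\om)$. The next lemma shows that they are probability measures.

\begin{lemma}\label{L:Gamma}
Let $\lambda\ge\kappa_L:=3dL^2+(1+LC_0)^3K(\R^d)$. Then
$\Mean_{s,\om}[e^{-\lambda(\tau-s)}\Gamma_\tau^3]\le1$ for every stopping
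time $\tau$ with values in $[s,T]$, and $\Gamma$ is a martingale.
\end{lemma}
\begin{proof}
By It\^o's formula, the drift of $\Gamma^3$ is
\[
\Gamma^3\Bigl[3\abs{\sigma^\top H}^2
+\int_{\R^d}(3W^2+W^3)\,K(dz)\Bigr]\le\kappa_L\Gamma^3.
\]
Thus $e^{-\lambda(t-s)}\Gamma_t^3$ is a nonnegative local
supermartingale, hence a supermartingale. This gives the bound, which
makes the local martingale $\Gamma$ a process of class~(D).
\end{proof}

The next two definitions are those of \cite{Keller}, with the nonlinear
expectations written out.

\begin{definition}
Let $u$ be a bounded, right-continuous, $\F$-adapted process. A functional
$\varphi\in C^0_b(\bar\Lambda^s)$ belongs to $\underline{\cA}^Lu(s,\om)$
(resp.~$\overline{\cA}^Lu(s,\om)$) if $\varphi(s,\om)=u(s,\om)$ and there
is an $\ch\in\cH_{s,\om}$ with $\ch>s$, $\Prob_{s,\om}$-a.s., such that
$\varphi\in C^{1,2}_b(\llb s,\ch\rrb)$ and
\[
\Mean^\Prob[(\varphi-u)_{\tau\wedge\ch}]\ge0\quad\text{(resp.~$\le0$)}
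\qquad\text{for all $\tau\in\cT_s$ and $\Prob\in\cP^L(s,\om)$.}
\]
\end{definition}

\begin{definition}
Suppose that $u:\bar\Lambda\to\R$ is bounded, right-continuous,
non-anticipating, $\F$-adapted, and $\Prob_{s,\om}$-quasi-left-continuous
for all $(s,\om)\in\bar\Lambda$. Then $u$ is a \emph{viscosity
$L$-subsolution} (resp.~\emph{$L$-supersolution}) of \eqref{E:PPIDE} if
\[
\cL\varphi(s,\om)-f_s(\om,\varphi(s,\om),\partial_\om\varphi(s,\om),
\cI\varphi(s,\om))\le0\quad\text{(resp.~$\ge0$)}
\]
whenever $(s,\om)\in\Lambda$ and $\varphi\in\underline{\cA}^Lu(s,\om)$
(resp.~$\overline{\cA}^Lu(s,\om)$). It is a \emph{viscosity subsolution}
(resp.~\emph{supersolution}) if this holds for some $L\ge0$, and a
\emph{viscosity solution} if it is both.
\end{definition}

For a random field $U$, put
$\overline{U}_t:=\int_{\R^d}U_t(z)\,\eta_t(z)\,K(dz)$. Given
$(s,\om)\in\bar\Lambda$ and a bounded $\cF_T$-measurable $\zeta$, the
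BSDE
\begin{equation}\label{E:BSDE}
\begin{split}
Y_t=\zeta&+\int_t^Tf_r(X,Y_r,Z_r,\overline{U}_r)\,dr
-\int_t^TZ_r\cdot dX^c_r\\
&-\int_t^T\int_{\R^d}U_r(z)\,\timu(dr,dz),
\qquad t\in[s,T],\quad\text{$\Prob_{s,\om}$-a.s.,}
\end{split}
\end{equation}
has a unique solution (Theorem~\ref{T:BSDE}). Write $Y^{s,\om}$ for its
first component when $\zeta=\xi$, and set
\[
u^0(s,\om):=\Mean_{s,\om}[Y^{s,\om}_s].
\]

\begin{theorem}[Existence]\label{T:Existence}
The functional $u^0$ is a bounded, uniformly continuous viscosity
solution of \eqref{E:PPIDE}, and $u^0_T=\xi$.
\end{theorem}

\begin{theorem}[Partial comparison in mean square]\label{T:Partial}
Let $L\ge0$, $\lambda:=\kappa_L+5L_0$, and $(s,\om)\in\Lambda$. Let
$\varphi$ be a classical solution on $\bar\Lambda^s$. Every viscosity
$L$-subsolution $u$ satisfies
\[
(u-\varphi)(s,\om)\le e^{\lambda T/2}\,\norm{(u_T-\varphi_T)^+}_{s,\om},
\]
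and every viscosity $L$-supersolution $u$ satisfies
\[
(\varphi-u)(s,\om)\le e^{\lambda T/2}\,\norm{(\varphi_T-u_T)^+}_{s,\om}.
\]
\end{theorem}

\begin{theorem}[Comparison]\label{T:Comparison}
Let $u^1$ be a viscosity subsolution and $u^2$ a viscosity supersolution
of \eqref{E:PPIDE}. Then $u^1_T\le u^2_T$ implies $u^1\le u^2$ on
$\bar\Lambda$.
\end{theorem}

Combining Theorems~\ref{T:Existence} and~\ref{T:Comparison}, we obtain
the main result.

\begin{theorem}[Well-posedness]\label{T:Wellposed}
Equation \eqref{E:PPIDE} has exactly one viscosity solution with terminal
value $\xi$, namely $u^0$.
\end{theorem}

\begin{remark}
Theorems~\ref{T:Comparison} and~\ref{T:Wellposed} contain Theorems~3.18
and~3.19 of \cite{Keller}. Indeed, in those theorems $(b,c,K)$ is
constant and $\eta$ is deterministic (Assumption~3.13 there), and $K$ is
finite (Assumption~3.14). Our remaining conditions follow from the
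standing assumptions of that paper, where the bounds on $\xi$ and $f$ are
used in absolute value and their measurability is implicit in the BSDE.
Taking $\sigma$ constant loses nothing: for any root $\sigma$ of $c$ we
have $\abs{\sigma^\top z}^2=z^\top cz$, so a change of root affects only
the values of $L_0$ and $L$. We do not need Assumptions~3.11, 3.15,
and~3.17 of \cite{Keller}, the ellipticity and H\"older conditions in
Assumption~3.13, or the lower bound on the jumps in Assumption~3.14. The
separate results of \cite{Keller} for nonconstant characteristics,
such as consistency and stability, are not revisited here.
\end{remark}

\section{Classical solutions and existence}
We begin with the linear equation. For $\theta\in C^1([0,T],\R^d)$, put
\[
E^\theta(t,\om):=\exp\Bigl(i\theta_t\cdot\om_t
-\int_0^t\bigl[i\dot\theta_r\cdot\om_r+\Psi(\theta_r)\bigr]\,dr\Bigr).
\]
Let $\cM$ be the set of real parts of finite complex linear combinations
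of these functionals.

\begin{lemma}\label{L:Linear}
Each $M\in\cM$ is a classical solution of $\cL M=0$ on $\bar\Lambda$. The
set $\{M_T:M\in\cM\}$ is dense in $L^2(\Prob_{s,\om})$ for every
$(s,\om)\in\bar\Lambda$.
\end{lemma}
\begin{proof}
The functional $E^\theta$ is bounded, continuous, and $\F^0$-adapted, and
$\nabla_zE^\theta=(e^{i\theta\cdot z}-1)E^\theta$. Take
\[
\partial_tE^\theta:=-\Psi(\theta)E^\theta,\qquad
\partial_\om E^\theta:=i\theta E^\theta,\qquad
\partial^2_{\om\om}E^\theta:=-\theta\theta^\top E^\theta.
\]
Then $\cL E^\theta=0$ by the definition of $\Psi$. The exponent of
$E^\theta$ has differential $i\theta_t\cdot dX_t-\Psi(\theta_t)\,dt$, so
the ordinary It\^o formula gives \eqref{E:Ito}.

The product $E^\theta_TE^{\theta'}_T$ is a constant multiple of
$E_T^{\theta+\theta'}$, the conjugate of $E_T^\theta$ is
$E_T^{-\theta}$, and $E_T^{\bfnull}=1$. Hence $\{M_T:M\in\cM\}$ is an
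algebra of bounded functions that contains the constants. Differentiating
$E^{a\theta}_T$ at $a=0$ shows that each
$\theta_T\cdot X_T-\int_0^T\dot\theta_r\cdot X_r\,dr$ is measurable for
the $\sigma$-field generated by this algebra. So are $X_T$, the integrals
of $X$ against continuous functions and, by right-continuity, all $X_t$.
The $\sigma$-field is therefore $\cF^0_T$, and density follows from the
functional monotone class theorem.
\end{proof}

\begin{proposition}\label{P:Density}
Let $(s,\om)\in\Lambda$, let $\zeta$ be bounded and $\cF_T$-measurable,
and let $(Y,Z,U)$ solve \eqref{E:BSDE}. For every $\eps>0$, there is a
classical solution $\varphi$ of \eqref{E:PPIDE} on $\bar\Lambda^s$ with
\[
\sup_{t\in[s,T]}\norm{\varphi_t-Y_t}_{s,\om}\le\eps.
\]
In particular, $\norm{\varphi_T-\zeta}_{s,\om}\le\eps$.
\end{proposition}
\begin{proof}
\textit{Step~1 (Construction).} Given $M\in\cM$, put
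\[
F_t(\cdot,a):=f_t(\cdot,M_t-a,\partial_\om M_t,\cI M_t).
\]
This function is bounded, $\F$-adapted, continuous on $\bar\Lambda$ for
fixed $a$, and $L_0$-Lipschitz in $a$. For every $\tiom\in\Omega$, Picard
iteration yields a unique solution of
\[
A_t(\tiom)=\int_s^tF_r(\tiom,A_r(\tiom))\,dr,\qquad t\in[s,T].
\]
The process $A$ is $\F$-adapted and $C_0$-Lipschitz in $t$. The value
$A_t(\tiom)$ depends only on the restriction of $\tiom$ to $[0,t)$, so
$\nabla_zA=0$. If $\tiom^n\to\tiom$ uniformly, then Gronwall's lemma and
dominated convergence give
\[
\sup_t\abs{A_t(\tiom^n)-A_t(\tiom)}\le e^{L_0T}\int_s^T
\abs{F_r(\tiom^n,A_r(\tiom))-F_r(\tiom,A_r(\tiom))}\,dr\to0.
\]
Applied to stopped paths, this shows that $A$ is continuous. Thus
$\varphi:=M-A$ lies in $C^0_b(\bar\Lambda^s)$ and satisfies
\eqref{E:Ito} with the space derivatives of $M$ and with
$\partial_t\varphi=\partial_tM-F(\cdot,A)$. It is a classical solution
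because
\[
\cL\varphi=\cL M+F(\cdot,A)
=f(\cdot,\varphi,\partial_\om\varphi,\cI\varphi).
\]

\textit{Step~2 (Choice of $M$).} Under $\Prob_{s,\om}$, the process
\[
N_t:=Y_t+\int_s^tf_r(X,Y_r,Z_r,\overline{U}_r)\,dr
\]
is a square integrable martingale with integrands $Z$ and $U$. Given
$\delta>0$, use Lemma~\ref{L:Linear} to choose $M\in\cM$ with
$\norm{M_T-N_T}_{s,\om}\le\delta$. Since $M-N$ is a martingale,
$\norm{M_t-N_t}_{s,\om}\le\delta$ for all $t$, and It\^o's isometry gives
\[
\Mean_{s,\om}\int_s^T\Bigl[\abs{\sigma^\top(\partial_\om M_r-Z_r)}^2
+\int_{\R^d}\abs{\nabla_zM_r-U_r(z)}^2K(dz)\Bigr]dr\le\delta^2.
\]
The classical solution from Step~1 satisfies
\begin{align*}
\varphi_t-Y_t=M_t-N_t-\int_s^t\bigl[
&f_r(X,\varphi_r,\partial_\om M_r,\cI M_r)\\
&-f_r(X,Y_r,Z_r,\overline{U}_r)\bigr]\,dr.
\end{align*}
By \eqref{E:Lip} and the Cauchy--Schwarz inequality,
\[
\norm{\varphi_t-Y_t}_{s,\om}\le C\delta
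+L_0\int_s^t\norm{\varphi_r-Y_r}_{s,\om}\,dr,
\]
where $C$ depends only on $d$, $T$, $C_0$, $L_0$, and $K(\R^d)$. Apply
Gronwall's lemma and take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Existence}]
\textit{Step~1 (Regularity).} Clearly, $u^0_T=\xi$. Conditioning in
\eqref{E:BSDE} gives $\abs{Y^{s,\om}}\le C_0(1+T)$, so $u^0$ is bounded.
Let $s\le s'$ and $\delta:=\dist_\infty((s,\om),(s',\om'))$. The
processes $\Phi:=\om\otimes_sX$ and $\Phi':=\om'\otimes_{s'}X$ satisfy
\[
\norm{\Phi-\Phi'}_\infty\le\delta+\sup_{s\le r\le s'}\abs{X_r-X_s}.
\]
Under $\Prob_{0,\bfnull}$, the process $\Phi$ is adapted, has law
$\Prob_{s,\om}$, and has the same increments as $X$ on $[s,T]$.
Substituting it for the path in \eqref{E:BSDE}, we see that
$Y:=Y^{s,\om}(\Phi)$ solves, on $[s,T]$ and under $\Prob_{0,\bfnull}$,
the BSDE with data $\xi(\Phi)$ and $f(\Phi,\cdot)$. The same applies to
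$Y':=Y^{s',\om'}(\Phi')$ on $[s',T]$. By \eqref{E:Stab},
\begin{align*}
\abs{u^0(s,\om)-u^0(s',\om')}
&\le\abs{\Mean_{0,\bfnull}[Y_s-Y_{s'}]}
+\norm{Y_{s'}-Y'_{s'}}_{0,\bfnull}\\
&\le C_0\delta+C\,\Bigl\lVert\rho_0\Bigl(\delta
+\sup_{r\le\delta\wedge T}\abs{X_r}\Bigr)\Bigr\rVert_{0,\bfnull}.
\end{align*}
The last expression tends to $0$ with $\delta$, by dominated convergence.
Thus $u^0$ is uniformly continuous.

\textit{Step~2 (Flow property).} Fix $(s,\om)\in\Lambda$ and
$t\in[s,T]$. Let $\varphi^n$ be given by Proposition~\ref{P:Density} with
$\zeta=\xi$ and $\eps=2^{-n}$. By \eqref{E:Ito}, $\varphi^n$ solves the
BSDE with terminal value $\varphi^n_T$ under every $\Prob_{t,\tiom}$. So
\eqref{E:Stab} yields
\[
\abs{(u^0-\varphi^n)(t,\tiom)}^2
\le C\,\Mean_{t,\tiom}\bigl[\abs{\xi-\varphi^n_T}^2\bigr]
\qquad\text{for all $\tiom\in\Omega$.}
\]
By Theorem~\ref{T:Markov}, the right-hand side has $\Prob_{s,\om}$-mean
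at most $C4^{-n}$. Consequently, $\varphi^n_t$ converges
$\Prob_{s,\om}$-a.s.\ both to $u^0_t$ and to $Y^{s,\om}_t$. In
particular, $u^0_t$ is $\cF^{s,\om}_t$-measurable. This measurability is
trivial for $t\le s\le T$, when $u_t^0$ is $\Prob_{s,\om}$-a.s.\
constant. Hence $u^0$ is $\F$-adapted. Being continuous, it has all the
regularity required of a viscosity solution. By right-continuity, $u^0$
and $Y^{s,\om}$ are $\Prob_{s,\om}$-indistinguishable on $[s,T]$.

\textit{Step~3 (Viscosity property).} Put $L:=\sqrt{d}\,L_0$. Let
$\varphi\in\underline{\cA}^Lu^0(s,\om)$ with hitting time $\ch$, and let
$(u^0,Z,U)$ be the solution of \eqref{E:BSDE} for $\zeta=\xi$. The
functional
\[
g:=\cL\varphi-f(\cdot,u^0,\partial_\om\varphi,\cI\varphi)
\]
is non-anticipating, bounded, and right-continuous (Remark~\ref{R:Ito}).
We must show that $g(s,\om)\le0$.

Put $\hat Z:=Z-\partial_\om\varphi_-$ and
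$\hat U(z):=U(z)-\nabla_z\varphi_-$. Taking difference quotients and
using Assumption~\ref{A:data}~(iii) and~(iv), we find processes $\alpha$
and $\beta$ with $\abs{\alpha}\le L$ and $0\le\beta\le L_0$ such that,
$dt\otimes\Prob_{s,\om}$-a.e.,
\[
f(\cdot,u^0,Z,\overline{U})
-f(\cdot,u^0,\partial_\om\varphi,\cI\varphi)
=\alpha\abs{\sigma^\top\hat Z}+\beta\int_{\R^d}\hat U\eta\,K(dz).
\]
After a change on a $dt\otimes\Prob_{s,\om}$-null set, they are
predictable. Set $W:=\beta\eta$ and
$H:=\alpha\hat Z/\abs{\sigma^\top\hat Z}$, with $H:=\bfnull$ where the
denominator vanishes. The pair $(H,W)$ defines a measure
$\Prob\in\cP^L(s,\om)$. Subtracting \eqref{E:Ito} from \eqref{E:BSDE}, we
get, on $[s,\ch]$,
\begin{align*}
d(u^0-\varphi)_t=g_t\,dt&+\hat Z_t\cdot(dX^c_t-cH_t\,dt)\\
&+\int_{\R^d}\hat U_t(z)\,\bigl[\timu(dt,dz)-W_t(z)K(dz)\,dt\bigr].
\end{align*}
By Girsanov's theorem, the last two terms define a $\Prob$-local
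martingale. It is bounded because $u^0$, $\varphi$, and $g$ are.
Therefore
\[
\Mean^\Prob\int_s^{t\wedge\ch}g_r\,dr
=\Mean^\Prob[(u^0-\varphi)_{t\wedge\ch}]\le0,\qquad t\in(s,T].
\]
Divide by $t-s$ and let $t\downarrow s$. Since $\ch>s$ a.s., this gives
$g(s,\om)\le0$. For $\varphi\in\overline{\cA}^Lu^0(s,\om)$, the last
displayed inequality is reversed, and we obtain $g(s,\om)\ge0$.
\end{proof}

\section{Partial comparison}
\subsection{Optimal stopping}
The following lemma supplies the point at which a viscosity inequality
will be used. It involves only linear expectations.

\begin{lemma}\label{L:Contact}
Let $(s,\om)\in\Lambda$, and let $G:\bar\Lambda^s\to[0,\infty)$ be
bounded, right-continuous, non-anticipating, $\F$-adapted, and
$\Prob_{s,\om}$-quasi-left-continuous. If $G(s,\om)>\Mean_{s,\om}[G_T]$,
then there is a point $(t,\tiom)\in\Lambda^s$ such that $G(t,\tiom)>0$
and
\begin{equation}\label{E:Contact}
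\Mean_{t,\tiom}[G_\tau]\le G(t,\tiom)\qquad\text{for all $\tau\in\cT_t$.}
\end{equation}
\end{lemma}
\begin{proof}
\textit{Step~1 (Countably many stopping times suffice).} For each
$q\in\Q\cap(s,T)$, fix a countable algebra $\mathcal{C}_q$ that generates
$\cF^0_q$. Let $\cS$ be the countable set of stopping times
\[
\varrho=\min\bigl(\{q\in J:X\in B_q\}\cup\{T\}\bigr),
\]
where $J\subset\Q\cap(s,T)$ is finite and $B_q\in\mathcal{C}_q$. We claim
that, at any $(t,\tiom)\in\Lambda^s$, it is enough to verify
\eqref{E:Contact} on $\cS\cap\cT_t$.

Indeed, let $\tau\in\cT_t$. Along a sequence of finite sets $J$
increasing to $\Q\cap(t,T)$, the times
$\tau_J:=\min(\{q\in J:\tau<q\}\cup\{T\})$ decrease to $\tau$, and hence
$\Mean_{t,\tiom}[G_{\tau_J}]\to\Mean_{t,\tiom}[G_\tau]$. Each event
$\{\tau<q\}$ belongs to $\cF^0_q$ up to a $\Prob_{t,\tiom}$-null set, so
it can be approximated in $\Prob_{t,\tiom}$-measure by sets
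$B_q\in\mathcal{C}_q$. For fixed $J$, we can thus make
$\Prob_{t,\tiom}(\varrho\ne\tau_J)$ arbitrarily small with
$\varrho\in\cS\cap\cT_t$. Since $G$ is bounded, the claim follows.

\textit{Step~2 (Choice of the point).} By Theorem~\ref{T:Stopping}, there
is an optimal stopping time $\tau^\ast$ for $G$ under $\Prob_{s,\om}$.
For each $\varrho\in\cS$,
\[
\Mean_{s,\om}[G_\varrho\mid\cF^{s,\om}_{\tau^\ast}]\le G_{\tau^\ast}
\qquad\text{a.s.\ on $\{\tau^\ast\le\varrho\}$.}
\]
Otherwise we could improve $\tau^\ast$ by waiting until $\varrho$ on the
$\cF^{s,\om}_{\tau^\ast}$-measurable event where this fails. Since $\cS$
is countable, Theorem~\ref{T:Markov} provides one
$\Prob_{s,\om}$-null set outside of which
\begin{equation}\label{E:Countable}
\Mean_{\tau^\ast(\tiom),\tiom}[G_\varrho]\le G(\tau^\ast(\tiom),\tiom)
\quad\text{for all $\varrho\in\cS$ with
$\varrho(\tiom)\ge\tau^\ast(\tiom)$.}
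\end{equation}
We have $\Mean_{s,\om}[G_{\tau^\ast}]\ge G(s,\om)>\Mean_{s,\om}[G_T]$, so
some $\tiom$ outside this null set satisfies
$G_{\tau^\ast}(\tiom)>G_T(\tiom)\ge0$. Then $t:=\tau^\ast(\tiom)<T$ and
$G(t,\tiom)>0$. Step~1 turns \eqref{E:Countable} into \eqref{E:Contact}.
\end{proof}

\subsection{Proof of partial comparison}
\begin{proof}[Proof of Theorem~\ref{T:Partial}]
Upper signs refer to subsolutions and lower signs to supersolutions. On
$\bar\Lambda^s$, put
\[
R:=\pm(u-\varphi),\qquad G_r:=e^{\lambda r}(R_r^+)^2.
\]
Suppose that the asserted estimate fails. Then
$G(s,\om)>\Mean_{s,\om}[G_T]$. Lemma~\ref{L:Contact} gives a point
$(t,\tiom)\in\Lambda^s$ at which $m:=R(t,\tiom)>0$ and \eqref{E:Contact}
holds.

Let $\tau\in\cT_t$, let $\Prob\in\cP^L(t,\tiom)$ have density process
$\Gamma$, and write $\gamma:=e^{-\lambda(\tau-t)}$. By \eqref{E:Contact}
and Lemma~\ref{L:Gamma},
\[
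\Mean_{t,\tiom}\bigl[\gamma^{-1}(R_\tau^+)^2\bigr]\le m^2,\qquad
\Mean_{t,\tiom}\bigl[\gamma\,\Gamma_\tau^3\bigr]\le1.
\]
Using $2xy\le x^2+y^2$ twice, we obtain
\[
\Gamma_\tau R_\tau
\le\frac{(R_\tau^+)^2}{2m\gamma}+\frac{m\gamma}{2}\,\Gamma_\tau^2
\le\frac{(R_\tau^+)^2}{2m\gamma}
+\frac{m\gamma}{4}\bigl(\Gamma_\tau^3+\Gamma_\tau\bigr).
\]
Taking expectations under $\Prob_{t,\tiom}$ yields
\begin{equation}\label{E:Tangent}
\Mean^\Prob[R_\tau]\le\frac m2+\frac m4+\frac m4\,\Mean^\Prob[\gamma]
=\Mean^\Prob[\chi(\tau)],
\end{equation}
where $\chi(r):=\frac m4(3+e^{-\lambda(r-t)})$.

Now put $\psi:=\varphi\pm\chi$ on $\bar\Lambda^t$, so that
$\pm(\psi-u)=\chi-R$. This difference vanishes at $(t,\tiom)$ because
$\chi(t)=m$. By \eqref{E:Tangent}, $\psi$ belongs to
$\underline{\cA}^Lu(t,\tiom)$ (resp.~$\overline{\cA}^Lu(t,\tiom)$), with
$\ch=T$. Also, $\partial_\om\psi=\partial_\om\varphi$,
$\cI\psi=\cI\varphi$, and $\cL\psi=\cL\varphi\mp\chi'$, where
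$\chi'(t)=-\lambda m/4$. Since $\varphi$ solves \eqref{E:PPIDE}, the
viscosity inequality at $(t,\tiom)$ reads
\begin{align*}
0&\ge\pm\bigl[\cL\psi-f_t(\tiom,\psi,\partial_\om\psi,\cI\psi)\bigr]\\
&=\frac{\lambda m}{4}\pm\bigl[
f_t(\tiom,\varphi,\partial_\om\varphi,\cI\varphi)
-f_t(\tiom,\varphi\pm m,\partial_\om\varphi,\cI\varphi)\bigr]
\ge\Bigl(\frac\lambda4-L_0\Bigr)m.
\end{align*}
This is impossible, as $\lambda>4L_0$ and $m>0$.
\end{proof}

\section{Comparison}
\begin{proof}[Proof of Theorem~\ref{T:Comparison}]
The sets of test functionals shrink as $L$ grows, so one $L$ serves for
both $u^1$ and $u^2$. Let $\lambda$ be as in Theorem~\ref{T:Partial}. Fix
$(s,\om)\in\Lambda$ and $\eps>0$. Proposition~\ref{P:Density} with
$\zeta=u^1_T$ gives a classical solution $\varphi$ on $\bar\Lambda^s$
such that $\norm{\varphi_T-u^1_T}_{s,\om}\le\eps$. Since
$u^1_T\le u^2_T$, both $(u^1_T-\varphi_T)^+$ and $(\varphi_T-u^2_T)^+$
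are at most $\abs{\varphi_T-u^1_T}$. By Theorem~\ref{T:Partial},
\[
(u^1-u^2)(s,\om)=(u^1-\varphi)(s,\om)+(\varphi-u^2)(s,\om)
\le2e^{\lambda T/2}\eps.
\]
Let $\eps\downarrow0$.
\end{proof}

\appendix
\section{Auxiliary results}\label{S:Appendix}
We state the three classical results used above. Throughout,
$(s,\om)\in\bar\Lambda$ is fixed, and stopping times are
$\F^{s,\om}$-stopping times with values in $[s,T]$.

\begin{theorem}[Strong Markov property]\label{T:Markov}
If $\tau$ is a stopping time and $\zeta$ is bounded and
$\cF_T$-measurable, then
\[
\Mean_{s,\om}[\zeta\mid\cF^{s,\om}_\tau](\tiom)
=\Mean_{\tau(\tiom),\tiom}[\zeta]
\qquad\text{for $\Prob_{s,\om}$-a.e.\ $\tiom$.}
\]
\end{theorem}
For $\cF^0_T$-measurable $\zeta$, this says that the increments of a
L\'evy process after $\tau$ form a copy of the process that is
independent of the past \cite[Theorem~I.32]{Protter}. A general $\zeta$
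lies between two bounded $\cF^0_T$-measurable functions that agree
$\Prob_{s,\om}$-a.s., so the formula extends by monotonicity.

\begin{theorem}[BSDEs with jumps]\label{T:BSDE}
Let $t\in[s,T]$ and $\zeta\in L^2(\Prob_{s,\om})$, and let $f$ be any
bounded, progressively measurable generator that satisfies
\eqref{E:Lip}. Then, under $\Prob_{s,\om}$, equation \eqref{E:BSDE} has a
solution $(Y,Z,U)$ on $[t,T]$ with $Y$ c\`adl\`ag and adapted, $Z$ and
$U$ predictable, and
\[
\Mean_{s,\om}\Bigl[\sup_{r}\abs{Y_r}^2+\int_t^T\Bigl(
\abs{\sigma^\top Z_r}^2+\int_{\R^d}\abs{U_r(z)}^2K(dz)\Bigr)dr\Bigr]
<\infty.
\]
The triple $(Y,\sigma^\top Z,U)$ is unique up to null sets. If $Y'$
corresponds to other such data $(\zeta',f')$, then
\begin{equation}\label{E:Stab}
\norm{Y_t-Y'_t}_{s,\om}^2\le C\,\Mean_{s,\om}\Bigl[\abs{\zeta-\zeta'}^2
+\int_t^T\abs{(f-f')_r(X,Y_r,Z_r,\overline{U}_r)}^2\,dr\Bigr],
\end{equation}
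where $C$ depends only on $d$, $T$, $C_0$, $L_0$, and $K(\R^d)$.
\end{theorem}
See \cite[Lemma~2.4]{TangLi} and
\cite[Theorem~2.1 and Proposition~2.2]{BBP}. These results apply because,
by the L\'evy--It\^o decomposition, $\F^{s,\om}$ is the augmented
filtration of a Poisson random measure and an independent standard
Brownian motion of dimension $\operatorname{rank}c$, and because $f$
depends on $z$ only through $\sigma^\top z$.

\begin{theorem}[Optimal stopping]\label{T:Stopping}
If $G\ge0$ is bounded, right-continuous, $\F^{s,\om}$-adapted, and
$\Prob_{s,\om}$-quasi-left-continuous on $[s,T]$, then some stopping time
maximizes $\Mean_{s,\om}[G_\tau]$ over all stopping times $\tau$.
\end{theorem}
See \cite[Theorem~2.2]{PS} or \cite[Section~2]{KQ}.

\end{document}
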